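# Disorder-induced delocalization on the Ammann–Beenker tiling: from finite approximants to the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Anderson model on the Ammann–Beenker tiling. Exact diagonalization has indicated that weak disorder first delocalizes its eigenstates, and that this non-monotonic behavior is a finite-size effect. We prove the non-monotonicity for spectral averages, and show that a dynamical form of it survives in the thermodynamic limit. In every bipartite sample containing an eightfold star, the inverse participation ratios averaged over all eigenstates initially decrease at least linearly in the disorder strength $W$. The mean participation entropy increases, with an initial slope bounded below independently of the size. Wave packets that are strictly confined at $W=0$ acquire an average tail of at least $r^{-\gamma}$, with $\gamma\simeq2.248$. The prefactor does not depend on $W$, and the bound holds out to distances $W^{-1/z}$, with $z\simeq1.494$. In the thermodynamic limit, moments of order above $\gamma$ therefore diverge as $W\to0^+$, although they are bounded at zero and at strong disorder. The dynamical result rests on an exact decimation at zero energy, which also proves the conjectured value $3/2-\sqrt2$ of the fraction of confined states.

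## I. Introduction

Electronic states in a perfect quasicrystal are shaped by interference on all length scales. Disorder spoils this interference, but it also causes Anderson localization, so its net effect need not be monotonic. Jagannathan and Tarzia [1] studied this competition on the Ammann–Beenker (AB) tiling by diagonalizing approximants of up to 47321 sites. They found that most states spread before they localize. The effect was strongest at the band center, where the pure model has a macroscopic number of confined states. From the drift of the crossover with size, they concluded that the non-monotonicity is absent in the infinite system.

We strengthen this result in two ways. First, we prove the initial delocalization for samples of arbitrary size, for the average over the entire spectrum. The effect is of first order in $W$ and comes from resonances between zero modes of opposite sublattices. It is measured from $W=0^+$, so it does not depend on a choice of basis among the degenerate states.

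Second, we show that non-monotonicity is not restricted to finite systems. At any fixed, sufficiently weak disorder, confined wave packets spread further than at either zero or strong disorder, however large the sample. The enhancement diverges at least as a power of $1/W$.

Several earlier studies are closely related. Koga [2] counted the confined states numerically in seven generations of symmetric domains, and extrapolated to a fraction $3/2-\sqrt2\simeq0.08579$. Oktel [3] obtained the lower bound $0.08547$ from twenty explicit families. We prove Koga's value. The loops of tiles that we use are akin to the ladders found by Lloyd *et al.* in the dimer problem [4].

Delocalization of *periodic* flat bands is known from numerical work and from the projection of the disorder onto the band [5,6], a device that we also use. It has recently been related to the quantum metric, by numerical and diagrammatic methods [7]. A recent preprint reports pure point spectrum at every $W>0$ on the square lattice [8]. We know of no earlier proof of disorder-induced delocalization on a two-dimensional quasiperiodic tiling.

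Sec. II introduces the model and the decimation, and counts the confined states. Sec. III treats the participation ratios. Sec. IV derives long-range correlations of the zero modes, which Sec. V applies to the dynamics. Sec. VI discusses the scope of the results.

## II. The model and its confined states

The Hamiltonian is

$$H=A+WV, \tag{1}$$

where $A$ is the adjacency matrix of the tiling. The matrix $V$ is diagonal, with independent entries $\epsilon_x$ uniform in $[-\frac12,\frac12]$. We write $\mathbb E$ for the disorder average, $\delta_x$ for the state on site $x$, $P$ for the projector onto $\ker A$, and $\lambda=1+\sqrt2$. The positive constants $c,C$ may change from line to line.

### A. Geometry

We use the standard AB substitution, with arrows on the edges. In a rhombus the arrows run from the acute to the obtuse corners. In a square they run from a *source* $s$ to two *side corners* $p,p'$, and from these to a *sink* $t$. The substitution keeps the old vertices and replaces the old edges as follows.

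- On each arrow $u\to v$, place a vertex $m_{uv}$ at a fraction $1/\lambda$ of the length, and join it to $u$. The remainder $m_{uv}v$ is the diagonal of a new square.
- In a rhombus with acute corners $a_1,a_2$ and obtuse corners $b,b'$, place two vertices $r_1,r_2$. Join $r_k$ to $b$, $b'$, $m_{a_kb}$ and $m_{a_kb'}$.
- In a square, place a concentric square $\hat s\hat p\hat t\hat p'$, and join each new corner to the corresponding old one. Also join $\hat p$ to $m_{sp}$, $\hat p'$ to $m_{sp'}$, and $\hat t$ to $m_{pt}$ and $m_{p't}$.

The new arrows leave the old vertices, enter the vertices $m$ and $\hat s$, and run from $\hat t$ to $\hat p,\hat p'$. The new tiling has four kinds of vertices:

| Name | Vertices | Corners, in cyclic order | Incoming arrows |
|---|---|---|---|
| hub | old vertices | acute and source only | 0 |
| sink | $m,\hat s$ | obtuse, sink, obtuse | 3 |
| 4-hinge | $r,\hat p,\hat p'$ | side, acute, side, obtuse | 2 |
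| 5-hinge | $\hat t$ | side, acute, source, acute, side | 1 |

Let $T_n$ be a torus of $\nu\times\nu$ identically arrowed squares, with $\nu=1$ or $2$. Let $T_{j-1}$ be the substitution of $T_j$. The sample is $T_0$, with unit edge length and $N$ sites. For $\nu=1$ and $n=3,\dots,6$ this gives the sizes $239,\dots,47321$ of Ref. [1]. For $\nu=2$ the torus is bipartite. The substitution matrix has eigenvalues $\lambda^{\pm2}$, so the number of vertices of $T_j$ is

$$N_j=N\lambda^{-2j}+O(\lambda^{2(j-n)}). \tag{2}$$

The squares, sinks and hinges of $T_j$ are said to have *level* $j$. For $j<n$, three facts can be read off from the rules.

*Owners and children:* Each sink belongs to exactly one square $\sigma$. Its neighbors are the side corners $p_\sigma,p'_\sigma$ and a vertex $o_\sigma$ of $T_{j+1}$, which we call the *owner* of $\sigma$. The side corners lie at distance $\rho\lambda^j$ from the owner, where $\rho=\sqrt{2+\sqrt2}$. For $j\ge1$, the 5-hinge created inside $\sigma$ is its *child* $d_\sigma$.

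*Loops:* Each hinge is a side corner of exactly two squares. Squares and hinges therefore alternate along closed loops.

*Refinement:* A vertex of $T_{j+1}$ owns one square for each outgoing arrow and one for each source corner. Thus a hub owns a closed loop of eight squares and eight 4-hinges. A hinge lying between $\sigma$ and $\sigma'$ owns a chain running from $d_\sigma$ to $d_{\sigma'}$. This chain has two squares for a 4-hinge and five for a 5-hinge, and its interior hinges are 4-hinges.

Each hub of $T_i$, with $1\le i<n$, thus generates one loop at each of the levels $i-1,\dots,0$. We call this family a *tower of height $i$*. There are $N_{i+1}$ such towers. If a loop has $n_4$ and $n_5$ hinges of the two kinds, refinement triples $n_4+2n_5$. The level-$j$ loop therefore has length of order $3^{i-j}$. The remaining loops descend from the vertices of $T_n$, and form $\nu$ towers that wind around the torus.

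A tower of height one defines a *star*. This consists of a center $x$, eight sinks $m_k$ and eight hinges $w_k$, with

$$A\delta_{m_k}=\delta_x+\delta_{w_k}+\delta_{w_{k+1}}. \tag{3}$$

Different stars are disjoint. Each carries the two smallest confined states [2],

$$\phi_x=8^{-1/2}\sum_k(-1)^k\delta_{w_k},\qquad \phi'_x=8^{-1/2}\sum_k(-1)^k\delta_{m_k}. \tag{4}$$

### B. Exact decimation

For a real wave function $\psi$ on $T_0$, let $Q_j$ be the sum of $\psi(u)\psi(v)$ over the edges of $T_j$. In particular $Q_0=\frac12\langle\psi,A\psi\rangle$. To each square we attach two linear forms,

$$y_\sigma=\psi(s_\sigma)+\psi(t_\sigma),\qquad C_\sigma=\psi(p_\sigma)+\psi(p'_\sigma)+\psi(o_\sigma)+\psi(d_\sigma),$$

where the child term is absent at level 0. Let $F_0=Q_0$, and $F_j=Q_j+\sum_{\sigma\in T_j}y_\sigma\psi(d_\sigma)$ for $j\geq1$.

Expand the sum of $y_\sigma[\psi(p_\sigma)+\psi(p'_\sigma)+\psi(o_\sigma)]$ over the squares of $T_j$. There are three kinds of terms.

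- The terms containing $\psi(t_\sigma)$ give each arrow entering a sink once.
- The terms $\psi(s_\sigma)[\psi(p_\sigma)+\psi(p'_\sigma)]$ give each arrow entering a 4-hinge once, and each arrow entering a 5-hinge twice. The excess is $\psi(t_\tau)\psi(d_\tau)$ for each square $\tau$ of $T_{j+1}$.
- The terms $\psi(s_\sigma)\psi(o_\sigma)$ give each edge of $T_{j+1}$ once, together with $\psi(s_\tau)\psi(d_\tau)$ for each $\tau$.

The total is $Q_j+F_{j+1}$. Hence $F_j+F_{j+1}=\sum_{\sigma\in T_j}y_\sigma C_\sigma$, and

$$Q_0=\sum_{j=0}^{n-1}(-1)^j\sum_{\sigma\in T_j}y_\sigma C_\sigma+(-1)^nF_n. \tag{5}$$

### C. Solution within a tower

The forms $C_\sigma$ of a tower involve only its hinges and its hub. To solve $C_\sigma=0$, we list the squares of the tower in a cyclic word built from blocks:

- The block of a square is $[\sigma]=\sigma[d_\sigma]$.
- The block of a hinge that owns the chain $\sigma_1,h_1,\sigma_2,\dots$ is $[h]=[\sigma_1][h_1][\sigma_2]\cdots$.
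- At level 0, $[\sigma]=\sigma$ and $[h]$ is empty.

The word is the product of the blocks along the top loop. By downward induction, deleting all letters of level above $j$ leaves the product of the blocks along the level-$j$ loop.

As the word is read, call a level-$j$ hinge *current* if it lies between the last level-$j$ square read and the next one. A hinge is current throughout its own block. The owner and the child of $\sigma$ are therefore both current when $\sigma$ is read, if the hub is counted as always current.

Let $X_j$ be the amplitude on the current level-$j$ hinge. Let $X_i$ be the amplitude on the hub, and set $X_{-1}=0$. Reading a square of level $j$ makes the replacement

$$X_j\to C_\sigma-X_j-X_{j+1}-X_{j-1}.$$

Now define $Z_j=(-1)^j(X_j+X_{j-1})$ for $0\le j\le i$, so that $X_j=(-1)^j\sum_{k\le j}Z_k$. The replacement becomes

$$(Z_j,Z_{j+1})\to(Z_{j+1},Z_j)+(-1)^jC_\sigma\,(1,-1). \tag{6}$$

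When $C_\sigma=0$, this is simply a transposition $\tau_j$.

We claim that the block of a 4-hinge acts as the identity, and that the block of a level-$j$ square acts as the involution $\pi_j=\tau_j\tau_{j-2}\tau_{j-4}\cdots$. Both statements follow by induction on the level. The first block gives $\pi_{j-1}^2=1$, and the second gives $\tau_j\pi_{j-2}^5=\pi_j$.

The word consists of eight periods, each acting as $\pi_{i-1}$. Starting at a different letter conjugates this permutation. Therefore *any two consecutive periods act as the identity*. It follows that, for any hub amplitude, every choice of the $i$ initial values $X_0,\dots,X_{i-1}$ extends to exactly one solution of $C_\sigma=0$ in the tower.

### D. Weight of the central peak

**Result 1.** *The number of zero modes is* $\dim\ker A=(3/2-\sqrt2)N+O(\log N)$.

*Proof.* Let $M$ be the number of squares of level below $n$. There are also $M$ sinks and $M$ hinges, so $N=2M+\nu^2$. Set $D=\sum_{i=1}^{n-1}iN_{i+1}$. The form $F_n$ has bounded rank, so we need only the rank of the double sum $Q'$ in Eq. (5).

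In a tower of height $i$, the coefficients of the hinge amplitudes in the $C_\sigma$ form a square matrix of nullity $i$. Its left null vectors also annihilate the hub column, because the equations are solvable for any hub amplitude. The $C_\sigma$ thus obey $D$ independent relations, and $\operatorname{rank}Q'\le2(M-D)$.

For the opposite bound, take as coordinates the $y_\sigma$, the hinge amplitudes, and the amplitudes on $T_n$. This is a triangular change of variables. Let $Y$ be the subspace on which only the hinge coordinates are nonzero. On $Y$, the hub amplitude of a tower is determined by hinges of taller towers.

Solve $C_\sigma=0$ on $Y$ in order of decreasing height. Each winding tower contributes at most $n$ initial values, so there are at most $D+\nu n$ free parameters. The forms $C_\sigma|_Y$ thus have rank at least $M-D-\nu n$. Since $Q'$ vanishes on $Y$ and pairs $Y$ with the $y_\sigma$ through these forms, $\operatorname{rank}Q'\ge2(M-D-\nu n)$.

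Hence $\dim\ker A=2D+O(n)$. The result follows from Eq. (2) and

$$2\sum_{i\ge1}i\lambda^{-2i-2}=\frac1{2\lambda^2}=\frac32-\sqrt2.\qquad\square$$

Cutting the torus into supertiles changes the nullity by $O(\sqrt N)$. The integrated density of states (IDOS) of such patches converges uniformly in energy [9]. The jump of the IDOS of the infinite tiling at $E=0$ is therefore exactly $3/2-\sqrt2$. As a check, concentric towers of heights $1,\dots,i$ contribute $i(i+1)$ states, the number found numerically for $i\le7$ in Ref. [2].

## III. The participation ratios

In this section the sample is either a torus with $\nu=2$ or any finite patch with open boundaries. It is assumed to contain $N_\star\ge1$ complete stars. We average over all normalized eigenstates $\psi_l$ of $H$:

$$\bar I_q=\frac1N\,\mathbb E\sum_{l,x}|\psi_l(x)|^{2q},\qquad \bar S=-\frac1N\,\mathbb E\sum_{l,x}\psi_l(x)^2\ln\psi_l(x)^2.$$

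**Result 2.** *For every such sample and every $q>1$, as $W\to0^+$,*

$$\bar I_q(W)\le\bar I_q(0^+)-c_qW+o(W),\qquad \bar S(W)\ge\bar S(0^+)+c_0\frac{N_\star}{N}W+o(W). \tag{7}$$

*Here $c_q>0$ may depend on the sample, whereas $c_0>0$ is an absolute constant.*

As $W\to\infty$ the eigenstates collapse onto single sites, so $\bar I_q\to1$ and $\bar S\to0$. Both quantities are therefore non-monotonic. Since $N_\star/N\to\lambda^{-4}$, the initial slope of the entropy does not vanish as the sample grows.

### A. Reduction to resonances between sublattices

In this subsection only, constants may depend on the sample. Let $P_\alpha$ project onto the eigenspace of $A$ with energy $E_\alpha$. By degenerate perturbation theory [10], an analytic rotation $1+O(W)$ brings $H$ into blocks

$$E_\alpha+W\left[M_\alpha+WB_\alpha+O(W^2)\right],$$

$$M_\alpha=P_\alpha VP_\alpha,\qquad B_\alpha=P_\alpha V(E_\alpha-A)^+VP_\alpha,$$

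where $+$ denotes the pseudoinverse. We write $a,b$ for normalized eigenvectors of a matrix $M_\alpha$, and $e_a,e_b$ for their eigenvalues.

The generalized Minami estimate [11] states that an interval $J$ contains at least $k$ eigenvalues of $H$ with probability at most $(\pi N|J|/W)^k/k!$. The spectrum of $H$ lies within $W/2$ of that of $A$. Covering it by intervals gives

$$\mathrm{Prob}(k\text{ levels of }H\text{ lie within a distance }sW)\le Cs^{k-1}. \tag{8}$$

Letting $W\to0$ gives the same bound for $k$ levels of $M_\alpha$ within a distance $s$. Each $M_\alpha$ is thus almost surely nondegenerate, and the limits at $W=0^+$ exist.

Set $\mathcal F(W)=\sum_{l,x}f(\psi_l(x))$, with $f(u)=|u|^{2q}$ or $f(u)=u^2\ln u^2$. Let $\Delta$ be the smallest level spacing among the $M_\alpha$, and fix a large number $K$.

*Well separated levels:* The eigenvectors are analytic and bounded for complex $|W|<c\Delta$, and $f'$ is Hölder continuous with exponent $1/2$. Hence

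$$|\mathcal F(W)+\mathcal F(-W)-2\mathcal F(0^+)|\le C(W/\Delta)^{3/2}.$$

The map $V\to-V$ preserves both $\Delta$ and the disorder distribution, and it exchanges $\mathcal F(W)$ with $\mathcal F(-W)$. Summing over dyadic ranges of $\Delta$ with Eq. (8), we find that the event $\Delta>KW$ contributes at most $CW/\sqrt K$ to $\mathbb E[\mathcal F(W)-\mathcal F(0^+)]$.

*Close levels have nearly disjoint supports:* The sum of the $k$ largest eigenvalues of $M_\alpha$ is convex in $\epsilon_x$, with derivative in $[0,1]$. Its second derivative is $2\sum_{a\le k<b}a(x)^2b(x)^2/(e_a-e_b)$. Integrating over $\epsilon_x$ gives, for each pair,

$$\mathbb E\,\frac{a(x)^2b(x)^2}{|e_a-e_b|}\le\frac12 .$$

By dominated convergence, for every $\eta>0$,

$$\mathrm{Prob}\big(|e_a-e_b|<s,\ \max_x|a(x)b(x)|>\eta\big)=o(s). \tag{9}$$

*Two-level mixing:* Choose $s\le W^{2/3}$ with $s/W\to\infty$ so slowly that the probability (9) is $o(W)$. Discard that event. Also discard the events that three levels of some $M_\alpha$ lie within $2s$, or that two levels of $H$ lie within $W^2(W/s)^{1/2}$. By Eq. (8), they too have probability $o(W)$.

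The remaining levels of $M_\alpha$ form singlets and pairs, separated by at least $s$. Decoupling these groups changes $M_\alpha+WB_\alpha$ within a pair by $O(W^2/s)$, which is much smaller than the splitting of the pair. Up to $o(1)$, singlets are therefore unchanged, and each pair is rotated by an angle $\theta$ with

$$\tan2\theta=\frac{2WB_{ab}}{e_a-e_b+W(B_{aa}-B_{bb})}.$$

At every site, one of $|a|,|b|$ is at most $\sqrt\eta$. Up to an error that vanishes with $\eta$, the rotation thus changes $\mathcal F$ as it would for disjoint supports. For the two choices of $f$, the change is

$$-[I_q(a)+I_q(b)]\,(1-|\cos\theta|^{2q}-|\sin\theta|^{2q})\qquad\text{or}\qquad-2h(\sin^2\theta). \tag{10}$$

Here $I_q(a)=\sum_x|a(x)|^{2q}$ and $h(u)=-u\ln u-(1-u)\ln(1-u)$. Both expressions are nonpositive, so any pair may be dropped in an upper bound. The errors are multiplied by $\mathrm{Prob}(\Delta\le KW)\le CKW$.

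*The central band:* Since the sample is bipartite, $PVP$ splits into an even and an odd block, which depend on independent random variables. We keep only pairs with $a$ even, $b$ odd and $|e_a-e_b|\le KW$. The operator $A^+$ connects opposite sublattices, so

$$B_{aa}=B_{bb}=0,\qquad B_{ab}=-\langle Va,A^+Vb\rangle .$$

A common shift of all even-site energies shifts $e_a$, and leaves $a$, $b$, $e_b$ and $B_{ab}$ unchanged. We integrate Eq. (10) along this direction, using $e_a-e_b=W|B_{ab}|\,u$ with $u=2\cot2\theta$ and $0<\theta<\pi/2$. The integrals that arise are

$$k_q=\int_{\mathbb R}(1-\cos^{2q}\theta-\sin^{2q}\theta)\,du>0,\qquad \int_{\mathbb R}2h(\sin^2\theta)\,du=4\pi,$$

with $k_2=\pi$. Taking $W\to0$, then $\eta\to0$, and then $K\to\infty$, we obtain

$$\liminf_{W\to0}\frac{\bar S(W)-\bar S(0^+)}{W}\ge\frac{4\pi R}{N},\qquad R=\mathbb E\sum_{a\ \mathrm{even}}\ \sum_{b\ \mathrm{odd}}\delta(e_a-e_b)\,|B_{ab}|. \tag{11}$$

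Since $I_q(a)\ge N^{1-q}$, the first inequality in Eq. (7) holds with $c_q=2k_qN^{-q}R$. It remains to show that $R\ge cN_\star$, with $c$ an absolute constant.

### B. The resonances are extensive

We may assume that at least half of the stars have an odd center, and we consider only these. Their sites $w_k$ are odd and their sites $m_k$ are even.

Put $g=A^+Va$ and $\xi=Ag=(V-e_a)a$, so that $\|\xi\|\le\frac12$. For a given star, Eq. (3) shows that

$$\Xi_a\equiv\xi(m_1)-\xi(m_2)=g(w_1)-g(w_3).$$

It also shows that $P\delta_{w_1}=P\delta_{w_3}$. Raising $\epsilon_{w_1}$ and lowering $\epsilon_{w_3}$ by equal amounts therefore leaves $PVP$ unchanged. However, it changes $B_{ab}=-\langle g,Vb\rangle$ linearly, with a slope of magnitude $\varpi=|\Xi_a\,b(w_1)|$.

The allowed range of this shift has length $\ell=1-|\epsilon_{w_1}+\epsilon_{w_3}|$, so the average of $|B_{ab}|$ over it is at least $\varpi\ell/4$. By the Cauchy–Schwarz inequality, $\sum_{\rm stars}\varpi\le1$. Inserting this sum in $R$, and averaging each term over its own shift, gives

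$$R\ge\frac14\sum_{\rm stars}\int\rho_{\rm e}(e)\,\rho_{\rm o}(e)\,de, \tag{12}$$

$$\rho_{\rm e}(e)=\mathbb E\sum_a\delta(e-e_a)\,\Xi_a^2,\qquad \rho_{\rm o}(e)=\mathbb E\,\ell\sum_b\delta(e-e_b)\,b(w_1)^2 .$$

To bound these densities, note that $\partial e_a/\partial\epsilon_y=a(y)^2$. Therefore $\int d\epsilon_y\sum_a\delta(e-e_a)a(y)^2$ counts the levels that cross $e$ as $\epsilon_y$ is varied. By interlacing, this count is 0 or 1.

*The even density:* Since $\Xi_a^2\le2a(m_1)^2+2a(m_2)^2$, we have $\rho_{\rm e}\le4$. Let $v=(1-P)(\delta_{m_1}-\delta_{m_2})$. From $Av=\delta_{w_1}-\delta_{w_3}$ and $\|A\|\le8$ we get $v(m_1)-v(m_2)=\|v\|^2\ge1/32$. Hence

$$\int\rho_{\rm e}\ge\mathbb E\Big(\sum_a\langle\phi'_x,a\rangle\,\Xi_a\Big)^2=\mathbb E\langle v,V\phi'_x\rangle^2=\frac1{96}\sum_kv(m_k)^2\ge c_1\equiv\frac{2^{-11}}{96}.$$

With $d=c_1/16$, at least $c_1/2$ of this weight lies in $|e|\le\frac12-d$.

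*The odd density:* Fix $e$ in this interval. By Eq. (3), an odd zero mode satisfies $b(w_k)=(-1)^k\alpha-b(x)/2$. Adding a multiple of $\phi_x$ changes $\alpha$ and nothing else. Let $\mu_1$ and $\mu_2$ be the sums of $\epsilon_{w_k}-e$ over odd and even $k$. Completing the square in $\alpha$ gives

$$\langle b,(V-e)b\rangle=(\mu_1+\mu_2)\tilde\alpha^2+\mu\,b(x)^2+\sum_{y\notin\{w_k\}}(\epsilon_y-e)b(y)^2,\qquad \mu=\frac{\mu_1\mu_2}{\mu_1+\mu_2}.$$

The number of odd levels above $e$ is therefore $\mathbf 1(\mu_1+\mu_2>0)+\mathcal N(\epsilon_x+\mu)$. The function $\mathcal N$ has at most one jump and does not depend on the $\epsilon_{w_k}$.

With probability $(d/20)^7$, all of $\epsilon_{w_2},\dots,\epsilon_{w_8}$ lie within $d/40$ of $e$. In that case, vary $\epsilon_{w_1}$ from $e-d/2$ to $e+d/2$. The sum $\mu_1+\mu_2$ changes sign, $|\mu|\le d/5$ at both ends, and $\ell\ge d$ throughout. A level thus crosses $e$, unless $\epsilon_x$ lies within $d/5$ of the jump of $\mathcal N$. This gives $\rho_{\rm o}(e)\ge\frac d2(d/20)^7$.

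Each term in Eq. (12) now exceeds an absolute constant, which completes the proof of Result 2. $\square$

## IV. Zero-mode correlations

We return to the tori with $\nu=1$ or $2$. From here on, constants are independent of $N$, $W$ and the tower height. Let $\Lambda=2+\sqrt3$.

Take a hinge $x$ in a tower of height $i\le n-2$. Let $\bar x$ be the hinge of the same level that is current four periods later. We show that

$$|x-\bar x|>\lambda^{i-1}, \tag{13}$$

and that there are vectors $\psi$ and $\omega$ with

$$A\psi=0,\qquad\psi(x)=1,\qquad\|\psi\|^2\le C\Lambda^i, \tag{14}$$

$$A\omega=\delta_{\bar x}-\delta_x,\qquad\|\omega\|^2\le C\Lambda^i. \tag{15}$$

By Eq. (15), *every* zero mode has exactly the same amplitude on the two distant sites. By Eq. (14), this amplitude can be nonzero.

*Distance:* Following owners upwards leads from $x$ and $\bar x$ to opposite hinges of the top loop, which are $2\rho\lambda^{i-1}$ apart. Each of the two paths has length less than $\rho\lambda^{i-1}/(\lambda-1)=\rho\lambda^{i-1}/\sqrt2$. Since $\rho(2-\sqrt2)>1$, Eq. (13) follows in the plane. The separation is also less than $\rho(2+\sqrt2)\lambda^{i-1}<\lambda^n/2$, so it is the same on the torus.

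*The zero mode:* When $x$ is current, set its amplitude to 1 and all other $X_j$ to 0. The vector $Z$ then has one entry $+1$, one entry $-1$, and zeros elsewhere. Equation (6) only permutes these entries, so all hinge amplitudes in the tower are $0$ or $\pm1$.

Set $\psi=0$ on the vertices of $T_i$. Fill in the other sites level by level, hinges before sinks:

- In every other tower, give each top hinge $-\frac12$ times the amplitude of the hub.
- Outside the chosen tower, give the middle hinge of each two-square chain minus the amplitude of its owner. Give all remaining hinges the amplitude zero.
- Set $\psi(t_\sigma)=-\psi(s_\sigma)$ for every square.

Then all $C_\sigma$ and all $y_\sigma$ vanish, as does the gradient of $F_n$. Differentiating Eq. (5) gives $A\psi=0$.

To bound the norm, let $f_j$, $g_j$ and $h_j$ be the sums of $\psi^2$ over three sets of vertices of $T_j$: the sinks, the 4-hinges outside the chosen tower, and the hubs. A vertex of $T_{j+1}$ is the source of one square of $T_j$ for each incoming arrow. The rules therefore give

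$$\begin{pmatrix}f_j\\g_j\\h_j\end{pmatrix}=\begin{pmatrix}3&2&0\\0&1&2\\1&1&1\end{pmatrix}\begin{pmatrix}f_{j+1}\\g_{j+1}\\h_{j+1}\end{pmatrix}+O(3^{i-j}), \tag{16}$$

where the last term comes from the hinges of the chosen tower. The matrix has eigenvalues $1$ and $2\pm\sqrt3$. Since $\Lambda>3$, Eq. (14) follows.

*The vector $\omega$:* Apply Eq. (6) to an arbitrary wave function over four periods. The total permutation is the identity, and each inhomogeneous term remains a difference of two unit vectors times $C_\sigma$. Taking partial sums of $Z$ gives an identity of linear forms,

$$\delta_{\bar x}-\delta_x=\sum_\sigma c_\sigma C_\sigma,\qquad c_\sigma\in\{0,\pm1\},$$

with $c_\sigma=0$ outside the tower.

Construct $\omega$ by the same rules as $\psi$, with two changes. The hinges of the chosen tower get amplitude zero, and level-$j$ sinks get $\omega(t_\sigma)=(-1)^jc_\sigma-\omega(s_\sigma)$. Then $C_\sigma(\omega)=0$ and $y_\sigma(\omega)=(-1)^jc_\sigma$, so Eq. (5) gives $A\omega=\delta_{\bar x}-\delta_x$.

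By the homogeneous part of Eq. (16), the $c_\sigma$ of level $j$ generate a vector of squared norm at most $C3^{i-j}\Lambda^j$. Summing the norms over $j$ proves Eq. (15).

## V. Wave-packet dynamics

We release a particle in the ring state $\phi_x$. Let $\chi_x$ project onto the sites further than $r$ from $x$. Define the escape probability

$$\Pi(r,t)=\frac1{N_\star}\sum_{{\rm stars}\ x}\mathbb E\,\|\chi_xe^{-\mathrm itH}\phi_x\|^2,$$

and let $\Pi_\infty(r)$ be its infinite-time average.

At $W=0$, $\Pi$ vanishes for $r\ge2$. At strong disorder we use the fractional moment theorem [12]. On graphs of degree at most 8, there is a $W_1$ such that $\mathbb E\sup_t|\langle\delta_y,e^{-\mathrm itH}\delta_x\rangle|\le Ce^{-{\rm dist}(x,y)}$ for all $W\ge W_1$. Thus $\Pi\le Ce^{-r/2}$ in that regime. Weak disorder behaves differently from both limits.

**Result 3.** *Let*

$$z=\frac{\ln\Lambda}{\ln\lambda}\simeq1.494,\qquad\gamma=2+\frac{\ln(\Lambda/3)}{\ln\lambda}\simeq2.248 .$$

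*There is a constant $c>0$, independent of $N$ and $W>0$, such that for $2\le r\le c\min(W^{-1/z},\sqrt N)$,*

$$2W\int_0^\infty e^{-2Wt}\,\Pi(r,t)\,dt\ge c\,r^{-\gamma},\qquad\Pi_\infty(r)\ge c\,r^{-\gamma-2}. \tag{17}$$

### A. Times of order $1/W$

Let $\bar\epsilon_x$ be the mean of the eight energies $\epsilon_{w_k}$. The vector $(V-\bar\epsilon_x)\phi_x$ lives on the ring and is orthogonal to the alternating pattern. It is therefore a combination of the vectors $\delta_{w_k}+\delta_{w_{k+1}}$. By Eq. (3),

$$V\phi_x=\bar\epsilon_x\phi_x+\kappa_x\delta_x+Av_x,\qquad\kappa_x=-\frac1{2\sqrt8}\sum_k(-1)^k\epsilon_{w_k},\qquad\|v_x\|\le C. \tag{18}$$

Disorder thus couples the ring state to the central site, whose amplitude may in turn be tied to a distant site by Eq. (15).

Let $i\ge3$ be the smallest integer with $\lambda^{i-1}\ge2r$. The condition $r\le c\sqrt N$ ensures that $i\le n-2$. Take a pair $x,\bar x$ of level-2 hinges in a tower of height $i$. As vertices of $T_2$, both are centers of stars. By Eq. (13), $\chi_x+\chi_{\bar x}\ge1$.

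Put $G=(H-\zeta)^{-1}$, with $\zeta=E+\mathrm iW$ and $|E|\le W$. Then $\|WV-\zeta\|\le2W$, and so $\|GA\|\le3$. Equation (14) gives

$$1=|\langle\psi,(WV-\zeta)G\delta_x\rangle|\le2W\|\psi\|\,\|G\delta_x\|.$$

Equation (15) gives

$$\|G\delta_x\|\le\|\chi_xG\delta_x\|+\|\chi_{\bar x}G\delta_{\bar x}\|+3\|\omega\|.$$

Next, apply $\chi_xG$ to $(H-\zeta)\phi_x$. Using Eq. (18) and $\chi_x\phi_x=0$, we find

$$|\kappa_x|\,\|\chi_xG\delta_x\|\le2\|\chi_xG\phi_x\|+C,$$

and likewise at $\bar x$.

With probability at least $\frac12$, both $|\kappa_x|$ and $|\kappa_{\bar x}|$ exceed a fixed constant. On this event the three inequalities combine to give

$$\|\chi_xG\phi_x\|+\|\chi_{\bar x}G\phi_{\bar x}\|\ge\frac{c}{W\Lambda^{i/2}}-C\Lambda^{i/2}. \tag{19}$$

The condition $r\le cW^{-1/z}$ makes $W\Lambda^i$ small, so that the second term is at most half of the first.

Parseval's identity reads

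$$2W\int_0^\infty e^{-2Wt}\|\chi_xe^{-\mathrm itH}\phi_x\|^2dt=\frac W\pi\int_{\mathbb R}\|\chi_xG\phi_x\|^2\,dE .$$

Restricting the integral to $|E|\le W$ and using Eq. (19), we see that the two stars together contribute at least $c\Lambda^{-i}$. All powers of $W$ have canceled.

Each tower contains at least $c3^i$ disjoint pairs, and there are at least $cN\lambda^{-2i}$ towers. The average over stars is therefore at least $c\,(3/\lambda^2\Lambda)^i=c\lambda^{-\gamma i}$. This proves the first bound in Eq. (17).

### B. Infinite times

We use a counting argument in the manner of Guarneri [13]. Write $\phi_x=\sum_l\alpha_l\psi_l$, where the $\psi_l$ are normalized eigenstates with distinct energies. The time-averaged escape probability is $\mathcal P=\sum_l\alpha_l^2\|\chi_x\psi_l\|^2$.

At most $2\,{\rm Tr}(1-\chi_x)\le Cr^2$ of these states have $\|\chi_x\psi_l\|^2<\frac12$. By the Cauchy–Schwarz inequality, they contribute at most $Cr\sqrt{\mathcal P}$ to $\|\chi_xe^{-\mathrm itH}\phi_x\|$. The other states have total weight at most $2\mathcal P$. Hence $\Pi(r,t)\le Cr^2\Pi_\infty(r)$ at all times, which proves the second bound. $\square$

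### C. Moments of the displacement

Let $\mathcal M_p(W)=\sup_t\langle r^p(t)\rangle$, where the moment is averaged over stars and disorder. Since $\langle r^p(t)\rangle\ge r^p\Pi(r,t)$, we have for every $p>\gamma$

$$\mathcal M_p(0)=\rho^p,\qquad \liminf_{N\to\infty}\mathcal M_p(W)\ge c\,W^{-(p-\gamma)/z}\ \ (W\text{ small}),\qquad \mathcal M_p(W)\le C\ \ (W\ge W_1), \tag{20}$$

with constants depending only on $p$. Here the thermodynamic limit is taken at fixed $W$. The third moment grows at least as $W^{-0.50}$, and the fourth at least as $W^{-1.17}$.

In a finite sample, the maximum of $\mathcal M_p$ over $W$ is at least $cN^{(p-\gamma)/2}$. The non-monotonicity of these moments thus becomes stronger with size. For $p>\gamma+2$, the same conclusions hold for the infinite-time profile, with $\gamma+2$ in place of $\gamma$.

## VI. Discussion and conclusions

We have proved that weak disorder delocalizes the eigenstates of the AB model, on average over the spectrum, in bipartite samples of any size that contain a star. Two features of the effect survive as $N\to\infty$: the initial slope of the participation entropy, and the spreading of confined wave packets at fixed disorder.

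The second feature is much stronger than ordinary perturbative leakage, whose weight would vanish with $W$. The bound (17) has a prefactor independent of $W$, and its range grows as the disorder is reduced. Its origin is geometric: the hierarchy of loops forces every zero mode to take equal values on pairs of sites at arbitrarily large separations.

The results have the following limits.

- Both mechanisms originate in the central band. We prove nothing about individual energies in the bulk of the spectrum, where the evidence remains the numerical work of Ref. [1].
- In Eq. (7), the range of $W$ over which the linear term dominates may shrink with $N$. We therefore do not contradict the drift of the minimum of the inverse participation ratio reported in Ref. [1]. Result 2 also needs a bipartite sample, which is why the periodic cell is doubled there.
- Result 3 bounds an average, and the bound at large $r$ comes from a sparse family of stars. It is compatible with exponential localization beyond the distance $W^{-1/z}$.
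- The exponents come from explicit trial vectors and need not be optimal. Since $\gamma$ is slightly above 2, it remains open whether the mean square displacement also diverges as $W\to0^+$.

The proof of Result 2 uses only the bipartite structure, the bound on the coordination number and the presence of stars. It therefore applies also to bipartite phason-disordered samples that retain a positive density of disjoint stars. Result 3 relies on intact towers, which phason flips can break. The tail of a ring state may thus be a useful probe of the difference between on-site and geometrical disorder.
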